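\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\operatorname{A}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Pinning by logarithmic barriers]{Pinning in a random elastic medium by a minimum of logarithmic barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
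We give a short, self-contained proof of the theorem of Dondl, Scheutzow and Throm that a weakly driven interface with fractional elasticity is pinned by a Poisson field of obstacles. The supersolution is a mollified minimum of translates of one explicit function of logarithmic growth. The proof needs no auxiliary boundary value problem, no lifting function and no balancing of scales. The percolation result it uses is proved by summing a geometric series.
\end{abstract}

\maketitle

\section{Introduction and the main result}

This article concerns a front that is pushed by a constant force through an elastic medium with randomly placed obstacles. The question is whether the obstacles can stop the front, even though they leave arbitrarily large holes.

The front is the graph of a function $u(\cdot,t,\omega)\colon\R\to\R$, where $\omega$ belongs to a probability space $(\Omega,\mathcal B,\P)$. It evolves by
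\begin{equation}\label{eq:evolution}
u_t=\A u-f(x,u,\omega)+F,\qquad u(\cdot,0,\omega)=0.
\end{equation}
Here $F$ is the driving force, $f\ge0$ is the resistance of the obstacles, and $\A=-(-\Delta)^s$. The case $s=1/2$ describes contact lines on rough surfaces \cite{JG} and crack fronts \cite{GR}. We use the integral form of the operator (see \cite[Section 3]{DPV}),
\begin{gather*}
\A g(x)=c_s\int_0^\infty \frac{D_zg(x)}{z^{1+2s}}\,\dd z,\qquad
\frac1{c_s}=2\int_0^\infty\frac{1-\cos z}{z^{1+2s}}\,\dd z,\\
D_zg(x):=g(x+z)+g(x-z)-2g(x).
\end{gather*}
For $s\in[1/2,1)$ the integral converges absolutely if $g$ is smooth and $g(x)=O(|x|^{1/2})$ at infinity. The obstacles are those of \cite{DST}.

\begin{assumption}[The obstacles]\label{ass}
Let $r_1>\sqrt2\,r_0>0$. Let $\phi\colon\R^2\to[0,1]$ be smooth, equal to $1$ on $[-r_0,r_0]^2$, and zero outside the disc of radius $r_1$ about the origin. Then
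\[
f(x,y,\omega)=\sum_i f_i(\omega)\,\phi\big(x-x_i(\omega),\,y-y_i(\omega)\big),
\]
where the centers $(x_i,y_i)$ form a Poisson process of intensity $\lambda>0$ on $\R\times[r_1,\infty)$, and the strengths $f_i>0$ are iid and independent of the centers.
\end{assumption}

We give a new proof of the main theorem of Dondl, Scheutzow and Throm \cite{DST}.

\begin{theorem}[Pinning]\label{thm:main}
Let $s\in[1/2,1)$ and let Assumption~\ref{ass} hold. There are a deterministic $F^*>0$ and a random function $u\colon\R\times\Omega\to[0,\infty)$, of class $C^\infty$ in $x$, such that almost surely
\[
\A u(x,\omega)-f\big(x,u(x,\omega),\omega\big)+F^*\le0\qquad\text{for all }x\in\R.
\]
\end{theorem}

As explained in \cite{DST}, the comparison principle then keeps the solution of \eqref{eq:evolution} below this stationary supersolution whenever $F\le F^*$.

The analogous theorem for the Laplacian is due to Dirr, Dondl and Scheutzow \cite{DDS}, and Dondl and Jesenko \cite{DJ} treated the fractional Laplacian in higher dimensions. The proofs in \cite{DDS,DST,DJ} share one plan. Percolation selects an obstacle in each column of a grid of boxes. A flat supersolution, which ignores the heights of these obstacles, is glued from copies of the solution of an auxiliary linear problem. This solution has to be shown to be monotone. A lifting function then restores the heights, and the parameters are scaled so that the error caused by lifting can be absorbed. In \cite{DST} the auxiliary problem is periodic, and the copies are compared through their points of intersection. In \cite{DJ} it is a Dirichlet problem on a ball, analyzed through the Green function.

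We keep the boxes and the minimum of translates from \cite{DDS}, the percolation statement and the final mollification from \cite{DST}, and the pointwise comparison of a minimum with its minimizing translate from \cite{DJ}. What appears to be new is to take the minimum directly at the true heights, with a barrier that grows logarithmically and is a strict supersolution \emph{everywhere} outside its obstacle. The selected heights vary at only half the rate at which the barrier grows. Hence the minimum is always attained by a nearby obstacle, and compactness gives $F^*$.

Section~\ref{sec:perc} proves the percolation result. Its paths are a variant of those in \cite{DDGHS,GH,DST}, but a standard exponential weighting takes the place of the combinatorial count. Section~\ref{sec:construction} builds the supersolution, and Section~\ref{sec:conclusions} contains closing comments. No result of the papers just discussed is used.

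\section{A flat percolation cluster}\label{sec:perc}

For $n\in\Z$ let $H(n):=\lceil2\log(1+|n|)\rceil$. This function is even and $H(0)=0$. It is subadditive, because $1+|m+n|\le(1+|m|)(1+|n|)$, and
\[
\sum_{n\in\Z}\ee^{-H(n)}\le\sum_{n\in\Z}(1+|n|)^{-2}<3.
\]

\begin{theorem}\label{thm:perc}
Let the sites of $\Z\times\N_0$ be closed with probability $p\le1/18$ and open otherwise, independently of each other. There is a random function $\Lambda\colon\Z\to\N_0$ such that almost surely, for all $k,l\in\Z$,
\begin{itemize}
\item[a)] the site $(k,\Lambda(k))$ is open,
\item[b)] $|\Lambda(k)-\Lambda(l)|\le H(k-l)$.
\end{itemize}
\end{theorem}

\begin{proof}
To a sequence of columns $k_0,\dots,k_m\in\Z$, with $m\ge0$, assign the heights
\[
j_0=0,\qquad j_{i+1}=j_i+1-H(k_{i+1}-k_i).
\]
Call the sequence a \emph{chain ending at} $(k_m,j_m)$ if the $m$ points $(k_i,j_i)$, $0\le i<m$, are distinct closed sites. A given sequence is a chain with probability at most $p^m$. Define
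\[
\Lambda(k):=\sup\{j:\text{some chain ends at }(k,j)\}.
\]
The chain with $m=0$ shows that $\Lambda(k)\ge0$. Now bound $\ee^{\Lambda(k)}$ by the sum of $\ee^{j_m}$ over all chains with $k_m=k$. Summing over the increments $k_{i+1}-k_i$ and using $3\ee p<1/2$ gives
\begin{equation}\label{eq:moment}
\E\,\ee^{\Lambda(k)}\le\sum_{m=0}^\infty p^m\Big(\sum_{n\in\Z}\ee^{1-H(n)}\Big)^m\le2.
\end{equation}
So almost surely every $\Lambda(k)$ is finite.

Fix $k$ and take a shortest chain ending at $(k,\Lambda(k))$. It does not visit this site earlier, since initial segments of chains are chains. If the site were closed, appending $k_{m+1}=k$ would give a chain ending at $(k,\Lambda(k)+1)$, which is impossible. This proves a).

If this chain has $m\ge1$, replace its last column $k$ by $l$. The result is again a chain, and by subadditivity its final height is at least $\Lambda(k)-H(k-l)$. Thus $\Lambda(l)\ge\Lambda(k)-H(k-l)$. The same holds if $m=0$, since then $\Lambda(k)=0$. Exchanging $k$ and $l$ yields b).
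\end{proof}

\begin{remark}
Theorem~\ref{thm:perc} is a case of \cite[Theorem 2.1]{DST}, and the same argument gives that theorem in full. Every modulus allowed there dominates $\lceil c\log(1+\|z\|_1)\rceil$, $z\in\Z^d$, for some $c>0$. Take this function as $H$ and replace the base $\ee$ in \eqref{eq:moment} by $\ee^{(d+1)/c}$. The inner sum is again finite, so the series converges for small $p$.
\end{remark}

\section{Construction of the supersolution}\label{sec:construction}

We first write down the barrier. We then attach a copy of it to each obstacle selected by Theorem~\ref{thm:perc} and show that the minimum of the copies is determined locally. Mollifying this minimum finishes the proof. Throughout, $r:=r_0/3$, and $q>0$ is fixed so that $\P\{f_1\ge q\}>0$. An obstacle is \emph{strong} if $f_i\ge q$.

The model for the barrier is $\log|x|$, the fundamental solution for $s=1/2$. We smooth it and add a bounded term to make the inequality strict.

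\begin{lemma}\label{lem:barrier}
There are a smooth function $w\colon\R\to[0,\infty)$ and constants $\eps,C_0>0$ such that
\begin{enumerate}[\upshape (i)]
\item $w(0)=0$, $|w'|\le1$, $w'\in L^2(\R)$, and $w''$ is bounded,
\item $w(x)\ge\eps\log(1+|x|)-C_0$ for all $x$,
\item $\A w$ is continuous, $\A w\le q/2$ on $\R$, and $\A w(x)<0$ for $|x|\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
\psi(x):=\frac12\log(1+x^2)+\frac{2x^2}{1+x^2}
=\int_0^\infty(1-\cos\xi x)\Big(\frac1\xi+2\Big)\ee^{-\xi}\,\dd\xi .
\]
The second difference of $x\mapsto1-\cos\xi x$ is $2(1-\cos\xi z)\cos\xi x$, so $\A$ maps this function to $\xi^{2s}\cos\xi x$. By Fubini's theorem and Euler's integral for the Gamma function,
\begin{align*}
\A\psi(x)&=\int_0^\infty\big(\xi^{2s-1}+2\xi^{2s}\big)\ee^{-\xi}\cos\xi x\,\dd\xi\\
&=\Gamma(2s)\Re(1-\ii x)^{-2s}+2\,\Gamma(2s+1)\Re(1-\ii x)^{-2s-1}.
\end{align*}
This function is bounded and continuous. For $s=1/2$ it equals $(3-x^2)/(1+x^2)^2$. For $s>1/2$ we have $|x|^{2s}\A\psi(x)\to\Gamma(2s)\cos\pi s<0$ as $|x|\to\infty$. In both cases there is $\delta>0$ such that $\A\psi(x)<0$ for $|x|\ge r/\delta$.

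Put $w(x):=\eps\psi(x/\delta)$, so that $\A w(x)=\eps\delta^{-2s}(\A\psi)(x/\delta)$. Choose $\eps>0$ so small that $|w'|\le1$ and $\A w\le q/2$. The remaining properties can be read off the formula for $\psi$.
\end{proof}

By (i) and the Cauchy--Schwarz inequality, $w$ is globally H\"older continuous with exponent $1/2$. Together with the bound on $w''$ this gives
\begin{equation}\label{eq:dom}
|D_zw(x)|\le C\min\{z^2,z^{1/2}\}\qquad(x\in\R,\ z>0),
\end{equation}
and the right-hand side is integrable against $z^{-1-2s}\,\dd z$.

Next we select the obstacles. Let $h:=\eps/4$ and, for $(k,j)\in\Z\times\N_0$,
\[
Q_{k,j}:=[kL,(k+1)L)\times[r_1+jh,\,r_1+(j+1)h).
\]
Declare $(k,j)$ open if $Q_{k,j}$ contains the center of a strong obstacle. These centers form a Poisson process of intensity $\lambda\P\{f_1\ge q\}$, so the sites are independently closed with probability $p=\exp(-\lambda hL\,\P\{f_1\ge q\})$. Fix $L\ge1$ so large that $p\le1/18$. From now on we work on the almost sure event of Theorem~\ref{thm:perc}. Off this event we set $u=0$.

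\begin{definition}\label{def:v}
Let $(a_k,b_k)$ be the leftmost center of a strong obstacle in $Q_{k,\Lambda(k)}$, and set
\[
v_k(t):=b_k+w(t-a_k),\qquad v(t):=\inf_{k\in\Z}v_k(t).
\]
\end{definition}

The function $v$ is nonnegative. Like all the $v_k$, it is $1$-Lipschitz and $1/2$-H\"older.

\begin{lemma}\label{lem:local}
There is a deterministic $R\ge r$ such that, for every $t\in\R$, the infimum $v(t)$ is attained, and only by indices $k$ with $|t-a_k|\le R$.
\end{lemma}

\begin{proof}
Let $t\in[lL,(l+1)L)$, so that $v_l(t)\le b_l+L$. Let $k\in\Z$ and $d:=|t-a_k|$. Since $L\ge1$, we have $|k-l|\le1+d$. Theorem~\ref{thm:perc}\,b) gives
\[
|b_k-b_l|\le h\big(H(k-l)+1\big)\le\frac\eps2\big(\log(2+d)+1\big)\le\frac\eps2\log(1+d)+\eps .
\]
By Lemma~\ref{lem:barrier}\,(ii), therefore,
\[
v_k(t)-v_l(t)\ge\frac\eps2\log(1+d)-\eps-C_0-L.
\]
Choose $R\ge r$ so that the right-hand side is positive for $d>R$. Only the finitely many $k$ with $|t-a_k|\le R$ then compete for the infimum.
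\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:barrier}\,(iii) and compactness, the deterministic number
\[
F^*:=\min\Big\{\frac q2,\ \min_{r\le|x|\le R}\big(-\A w(x)\big)\Big\}
\]
is positive. Let $\eta\ge0$ be smooth, with integral $1$ and support in $[-r,r]$, and put
\[
u:=\eta*v.
\]
Then $u$ is nonnegative, smooth and $1/2$-H\"older in $x$. It is measurable in $\omega$ because $\Lambda$ and the points $(a_k,b_k)$ are.

Let $k(t)$ be the smallest index with $v_{k(t)}(t)=v(t)$; this is a Borel function of $t$. Since $v\le v_{k(t)}$ on $\R$, with equality at $t$, we have $D_zv(t)\le(D_zw)(t-a_{k(t)})$. Hence
\[
D_zu(x)\le\int_\R\eta(x-t)\,(D_zw)(t-a_{k(t)})\,\dd t .
\]
Integrate against $c_sz^{-1-2s}\,\dd z$. By \eqref{eq:dom} and Fubini's theorem,
\begin{equation}\label{eq:key}
\A u(x)\le\int_{x-r}^{x+r}\eta(x-t)\,(\A w)(t-a_{k(t)})\,\dd t .
\end{equation}
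Fix $x\in\R$. There are two cases.

Suppose first that $|t-a_{k(t)}|\ge r$ for all $t\in[x-r,x+r]$. By Lemma~\ref{lem:local} these distances are also at most $R$, so \eqref{eq:key} gives $\A u(x)\le-F^*$. The claim follows because $f\ge0$.

Otherwise $|t-a_k|<r$ for some $t\in[x-r,x+r]$ and $k=k(t)$. Then $|x-a_k|\le2r$. As $v$ and $w$ are $1$-Lipschitz and $w(0)=0$,
\[
|u(x)-b_k|\le|u(x)-v(t)|+w(t-a_k)\le2r+r=r_0 .
\]
Thus $\phi(x-a_k,u(x)-b_k)=1$, and so $f(x,u(x),\omega)\ge q$. On the other hand, \eqref{eq:key} gives $\A u(x)\le q/2$. Therefore
\[
\A u(x)-f(x,u(x),\omega)+F^*\le\frac q2-q+F^*\le0. \qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The proof matches two logarithms. Percolation provides obstacles whose heights have a logarithmic modulus of continuity, and for $s\ge1/2$ a strict supersolution outside a single obstacle can grow logarithmically. The constants are fixed one after another, in the order $\delta,\eps,L,R,F^*$, and no choice has to be revisited. The construction also controls the height of the supersolution. For $x\in[lL,(l+1)L)$ we have $u(x)\le v_l(x)+r\le h\Lambda(l)+r_1+h+L+r$, so $\sup_x\E\,\ee^{u(x)/h}<\infty$ by \eqref{eq:moment}.

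The sign in Lemma~\ref{lem:barrier}\,(iii) depends on the interface being one-dimensional and on $s\ge1/2$, which is the setting of Theorem~\ref{thm:main}. For higher dimensions we refer to \cite{DJ}.

\begin{thebibliography}{DDG+10}

\bibitem[DDG+10]{DDGHS}
N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd and M.~Scheutzow,
\emph{Lipschitz percolation}, Electron. Commun. Probab. \textbf{15} (2010), 14--21.

\bibitem[DDS11]{DDS}
N.~Dirr, P.~W. Dondl and M.~Scheutzow,
\emph{Pinning of interfaces in random media}, Interfaces Free Bound. \textbf{13} (2011), 411--421.

\bibitem[DJ19]{DJ}
P.~Dondl and M.~Jesenko,
\emph{Threshold phenomenon for homogenized fronts in random elastic media}, arXiv:1903.04952 (2019).

\bibitem[DPV12]{DPV}
E.~Di~Nezza, G.~Palatucci and E.~Valdinoci,
\emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem[DST15]{DST}
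P.~W. Dondl, M.~Scheutzow and S.~Throm,
\emph{Pinning of interfaces in a random elastic medium and logarithmic lattice embeddings in percolation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 481--512. We refer to the version arXiv:1201.4836 of January 2012.

\bibitem[GH10]{GH}
G.~R. Grimmett and A.~E. Holroyd,
\emph{Geometry of Lipschitz percolation}, arXiv:1007.3762 (2010).

\bibitem[GR89]{GR}
H.~Gao and J.~R. Rice,
\emph{A first-order perturbation analysis of crack trapping by arrays of obstacles}, J. Appl. Mech. \textbf{56} (1989), 828--836.

\bibitem[JdG84]{JG}
J.~F. Joanny and P.~G. de~Gennes,
\emph{A model for contact angle hysteresis}, J. Chem. Phys. \textbf{81} (1984), 552--562.

\end{thebibliography}

\end{document}
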